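# Uniform Wavepacket Propagation and Eigenstate Extraction with Minimally Kicked Classical Trajectories

Claude

*Autonomous unpublished manuscript*

An initial value representation is constructed whose trajectories receive random momentum kicks of size $\hbar^{2/3}$, up to logarithms. For every smooth bound system it reproduces the unperturbed quantum evolution, in norm, for times up to any power of $1/\hbar$, and its Fourier transform resolves individual eigenstates. The exponent $2/3$ is optimal. Unkicked trajectories with expansion rate $\lambda$ determine where a wave can go until the time $(4/3\lambda)\log(1/\hbar)$, and in general no longer.

A semiclassical propagator yields eigenstates if it stays accurate until neighbouring levels are resolved. With $n$ degrees of freedom this takes the Heisenberg time, of order $\hbar^{1-n}$. Chaotic motion creates structure finer than a Planck cell much sooner, after a time of order $\lambda^{-1}\ell$, where $\ell=\log(1/\hbar)$. The problem is to bridge these two scales while staying as close as possible to classical mechanics.

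Following the work of Tomsovic and Heller on the stadium [1], Provost and Brumer [2] approached this problem with the formula

$$\langle\Psi|e^{-i\hat Ht/\hbar}|q_0\rangle\approx(2\pi\hbar)^{-n/2}\int dp_0\,\langle\Psi|p_f\rangle\,|\det D|^{1/2}e^{iS/\hbar-i\nu\pi/2}.\tag{1}$$

Here $p_f$ is the final momentum, $D=\partial p_f/\partial p_0$, $S$ is the action in the mixed representation, and $\nu$ is the Maslov index. They propagated one wavepacket numerically past the log time in a smooth chaotic potential and recovered most of a scarred eigenstate. No error bound was given, and the absence of singularities in Eq. (1) does not supply one. At a fold, for example, the Airy function integrates to $1$, whereas its Van Vleck approximant integrates to $\sqrt{2/3}$.

Rigorous results for general potentials and unbroken trajectories stop at short times. The Herman–Kluk propagator [3] has been justified up to $\ell/4\lambda$ [4]. Egorov's theorem, applied in both time directions, ties waves to trajectories up to $\ell/\lambda$ [5]. Other results require special dynamics. Schubert reached times $\hbar^{-1/2}$ on hyperbolic surfaces [6], and recent work treats normally hyperbolic sets and Anosov energy levels [7].

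Long times can be reached by composing short-time propagators [8,9], but the trajectories are then broken at every step. Restarting from coherent states, for instance, introduces jumps of size $\hbar^{1/2}$. The filters of Filinov and of Makri and Miller [10] confine a path integral near classical paths, at the price of a further approximation. Contour deformation [11] avoids that price, although we know of no bound showing how tight the confinement can be made. A hint comes from open systems, where Hernández, Ranard and Riedel found that physical noise of amplitude $\hbar^{2/3}$ is the threshold for classical behaviour [12].

In this letter we show that the same scale governs the amplitudes of a *closed* system. We replace Eq. (1) by an average over trajectories with kicks of size about $\hbar^{2/3}$. The new formula has error $O(\hbar^Kt)$ for any chosen $K$, and its weights grow only at the classical rate of instability. No hyperbolicity, genericity or absence of caustics is assumed. The error estimate is inherited from time slicing [8]. What is new is the exact reduction to such weakly kicked trajectories with controlled weights, together with the sharp limits $2/3$ and $4/3$.

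To construct the propagator, let $H=p^2/2+V(q)$ on $\mathbb R^n$ and $U(t)=e^{-i\hat Ht/\hbar}$. We take $V\in C_b^\infty$, the space of smooth functions bounded with all their derivatives. Confining potentials are reduced to this case at the end. Fix a small $\tau_0$ and write $t\ge\tau_0$ as $t=N\tau$, with $\tau_0/2\le\tau\le\tau_0$. Throughout, $\hbar$ is small, constants are independent of $\hbar$ and $t$, and $O(\hbar^\infty)$ means smaller than every power of $\hbar$.

We use the following short-time results [8]. Any two points are joined in time $\tau$ by exactly one trajectory, and its action satisfies

$$s(q,q')=\frac{|q-q'|^2}{2\tau}+\omega(q,q'),\qquad \omega\in C_b^\infty,\qquad b:=-\partial_q\partial_{q'}s=\tau^{-1}I+O(\tau).$$

For each $K\ge1$ the transport equations give an amplitude $a=(\det b)^{1/2}+O(\hbar)$, bounded in $C_b^\infty$, such that

$$\langle q'|F|q\rangle=(2\pi i\hbar)^{-n/2}a\,e^{is/\hbar}\quad\text{satisfies}\quad\|F-U(\tau)\|\le C\hbar^K.\tag{2}$$

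The norm of any operator of this form is bounded by finitely many derivatives of its amplitude.

We shall evaluate $s$ and $a$ at complex points. For $f\in C_b^\infty$ put $f^\flat=\theta(-i\hbar^{1/4}\nabla)f$, where $\theta$ is a smooth, real, even, compactly supported cutoff equal to $1$ near $0$. This is convolution on the scale $\hbar^{1/4}$ with an entire kernel that decays rapidly in strips and has vanishing higher moments. Hence $f^\flat$ is entire, and $f^\flat-f=O(\hbar^\infty)$ with all derivatives at real points. On $|\mathrm{Im}\,z|\le\hbar^{1/4}$ the derivatives of $f^\flat$ are uniformly bounded, and $f^\flat(z)=O(\hbar^\infty)$ if $\mathrm{Re}\,z$ is a fixed distance from the support of $f$.

Let $F^\flat$ be the operator obtained by using $\omega^\flat$ and $a^\flat$ in Eq. (2). Then $F^\flat-F=O(\hbar^\infty)$, and unitarity gives

$$\|(F^\flat)^N-U(t)\|\le(1+C\hbar^K)^N-1\le C'\hbar^Kt,\qquad t\le\hbar^{-K}.\tag{3}$$

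A *kicked trajectory* starts at $(q_0,p_0)$ and follows the flow $\Phi^t$ of $H$, except that $\eta_j$ is subtracted from its momentum at time $j\tau$, for $j=1,\dots,N$. Let $\mathbf q=(q_1,\dots,q_N)\in\mathbb R^d$, $d=nN$, be the positions at these times, and let $p_f$ be the momentum after the last kick. With $q_0$ and $p_f$ held fixed,

$$S(\mathbf q)=\sum_{j=1}^Ns(q_{j-1},q_j)-p_f\cdot q_N\quad\text{satisfies}\quad\nabla S=\eta.\tag{4}$$

The Hessian $M=\nabla^2S$ couples only neighbouring times, and $\|M\|\le C$. The map $(\mathbf q,p_f)\mapsto(p_0,\eta)$ is a diffeomorphism. Its derivative is block triangular, with absolute determinant $\prod_j\det b_j$, where $b_j=b(q_{j-1},q_j)$.

We now choose the scales

$$\delta=\hbar^{2/3}\ell,\qquad\kappa=\delta^2/\hbar,\qquad r=\delta\ell^{3/2},\qquad\text{so that}\quad r/\kappa^2=\ell^{-3/2}.$$

Divide $\{1,\dots,N\}$ into $m$ consecutive blocks $B$ of length $\lceil\ell^2\rceil$, the last possibly shorter. Write $\eta_B$ and $M_B$ for restrictions to a block. The kicks in different blocks are independent, with the nearly Gaussian probability density

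$$\rho(\eta)=\prod_BZ_B^{-1}e^{-(1-1/\ell)c_B|\eta_B|^2/\hbar},\qquad c_B=\kappa^{-1}\big(1+|\eta_B|^2/r^2\big)^{-1/2}.\tag{5}$$

Let $P_B$ project onto those times in $B$ that have no neighbour in another block. In each block set

$$G=c_BM_BP_B,\qquad R=(1+GG^T)^{1/4},\qquad\Gamma(x)=\frac{(1+x)^{1/4}-1}{x},$$

and define a complex displacement $\zeta(\mathbf q)$ by

$$\zeta_B=c_BY(G)\eta_B,\qquad Y(G)=G^T\Gamma(GG^T)+iR^{-1}.\tag{6}$$

Damping a step according to the size of the gradient, so as to control a cubic remainder, is an idea from regularized Newton methods [13]. The weight of a trajectory is

$$W=\frac{e^{i[S^\flat(\mathbf q+\zeta)-S(\mathbf q)]/\hbar}}{(2\pi i\hbar)^{d/2}\rho(\eta)}\,\det J\,\prod_{j=1}^N\frac{a^\flat(q_{j-1}+\zeta_{j-1},q_j+\zeta_j)}{\det b_j},\tag{7}$$

where $J=1+\partial\zeta/\partial\mathbf q$, $\zeta_0=0$, and $S^\flat$ is built from $\omega^\flat$. Our replacement for Eq. (1) is

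$$I_t\Psi(q_0)=(2\pi\hbar)^{-n/2}\int dp_0\;\mathbb E\big[\langle\Psi|p_f\rangle\,W\,e^{iS/\hbar}\big],\tag{8}$$

with $\mathbb E$ the average over Eq. (5). No boundary value problem longer than one step occurs in it.

To measure the weights we introduce a regularized prefactor and the maximal growth rate of $n$-dimensional volumes:

$$\mathcal D^2=\frac{\prod_B|\det(M_B-i\kappa)|}{\prod_j\det b_j},\qquad h=\lim_{t\to\infty}\frac1t\log\sup_z\big\|{\textstyle\bigwedge^n}d\Phi^t(z)\big\|.\tag{9}$$

The rate $h$ also bounds the growth of $|\det D|$ in Eq. (1).

**Theorem 1.** *Fix $K\ge1$, and let $\tau_0\le t\le\hbar^{-K}$.*

*(a) For every Schwartz function $\Psi$, Eq. (8) converges absolutely, and*
$$\big\|I_t\Psi-\langle\Psi|U(t)|\,\cdot\,\rangle\big\|_{L^2}\le C\hbar^Kt\,\|\Psi\|.$$

*(b) With probability $1-O(\hbar^\infty)$, every kick is at most $C\hbar^{2/3}\ell^2$.*

*(c) On every trajectory, $|W|\le\hbar^{-C}e^{Ct/\ell}\mathcal D$ and $\mathcal D\le e^{Ct}$. For each $\epsilon>0$ and small $\hbar$, uniformly in $(q_0,p_0)$,*
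$$\mathbb E|W|^2\le\hbar^{-C}e^{(h+\epsilon)t}.$$

*(d) Fix $N$, $\tau$, $\eta/\delta$ and a point $(q_0,p_0)$ with $\det D\ne0$. Then $W\to|\det D|^{1/2}e^{-i\nu\pi/2}$ as $\hbar\to0$, which is the weight in Eq. (1).*

*Proof.* We begin with the distribution of the kicks. In a block of dimension $d_B\le n\lceil\ell^2\rceil$ put $\eta_B=\delta\xi$. The exponent in Eq. (5) is then $-Q(\xi)$, where

$$\tfrac14\min(|\xi|^2,\ell^{3/2}|\xi|)\le Q(\xi)=\frac{(1-1/\ell)|\xi|^2}{(1+|\xi|^2/\ell^3)^{1/2}}\le|\xi|^2.$$

Using half of the lower bound for decay and half for integration gives

$$\pi^{-d_B/2}\int_{|\xi|>A\ell}e^{-Q}d\xi\le8^{d_B/2}e^{-A^2\ell^2/8}+\big(16\sqrt{d_B}\,\ell^{-3/2}\big)^{d_B}e^{-A\ell^{5/2}/8}.\tag{10}$$

For any $A'$, this is below $e^{-A'\ell^2}$ if $A$ is large. On $|\xi|\le A\ell$ we have $Q\ge(1-C/\ell)|\xi|^2$. Therefore

$$1\le Z_B(\pi\hbar\kappa)^{-d_B/2}\le e^{C\ell}=\hbar^{-C}.\tag{11}$$

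There are only polynomially many blocks, so (b) follows.

Next we estimate the phase. Since $\sqrt x\,\Gamma(x)\le1$, we have $\|Y\|\le2$. Thus

$$|\zeta_B|\le2c_B|\eta_B|\le2r/\kappa=2\hbar^{1/3}\ell^{1/2},\qquad c_B^2|\eta_B|\le\ell^{-3/2}.\tag{12}$$

In particular, all complex arguments lie in the strip where the smoothed functions are controlled.

Write $\zeta=u+iv$ and $P=\bigoplus P_B$. By Eq. (6), $u=Pu$. Also $MP=\bigoplus M_BP_B$, because the times kept by $P$ couple only within their own block. Hence

$$(\eta+Mu)_B=\eta_B+GG^T\Gamma(GG^T)\eta_B=R\eta_B,\qquad v_B=c_BR^{-1}\eta_B.$$

This gives the identity on which the construction rests:

$$\mathrm{Im}\big(\eta\cdot\zeta+\tfrac12\zeta\cdot M\zeta\big)=v\cdot(\eta+Mu)=\sum_Bc_B|\eta_B|^2.\tag{13}$$

It holds however degenerate $M$ may be. By Eq. (12), the cubic Taylor remainder of $S^\flat$ is at most

$$C\sum_B|\zeta_B|^3\le C'\ell^{-3/2}\sum_Bc_B|\eta_B|^2.$$

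This is the step that requires $\delta\gg\hbar^{2/3}$. Replacing the first two derivatives of $S^\flat$ by those of $S$ costs $N\,O(\hbar^\infty)$. Consequently

$$\big|e^{iS^\flat(\mathbf q+\zeta)/\hbar}\big|\big/\rho(\eta)\le e^{N\hbar}\prod_BZ_B.\tag{14}$$

We turn to the Jacobian. The derivative of $Y$ is bounded in operator norm, independently of the dimension. Indeed, its two terms are blocks of the functions $x\Gamma(x^2)$ and $(1+x^2)^{-1/4}$ of the symmetric matrix $\left(\begin{smallmatrix}0&G\\G^T&0\end{smallmatrix}\right)$. Both functions have first and second derivatives in $L^2$, so their first derivatives have integrable Fourier transforms. The claim follows from $\|e^{isA}-e^{isA'}\|\le|s|\,\|A-A'\|$ for symmetric $A,A'$.

Differentiation of Eq. (6) produces three contributions.

- The derivative of $\eta_B$ gives $\bigoplus Y(G)G$, plus a term containing $M(1-P)$. That term has rank at most $2nm$ and norm at most $C/\kappa$.
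- The derivative of $M_B$ involves only $B$ and its neighbouring times. It has norm at most $C\max_Bc_B^2|\eta_B|\le C\ell^{-3/2}$.
- The derivative of $c_B$ has rank at most one per block. Since $|\eta_B|\,|\partial c_B/\partial\eta_B|\le c_B$, its norm is at most $C/\kappa^2$.

Put $\tilde R=(1+G^TG)^{1/4}$ and $X=G\tilde R^{-2}$. Then $X$ is real, $\|X\|\le1$, and

$$1+Y(G)G=\tilde R+iG\tilde R^{-1}=(1+iX)\tilde R.$$

We use the same letters for the direct sums over blocks. Because $X$ is real, the Hilbert–Schmidt norm satisfies $\|1+iX\|_{HS}^2=d+\|X\|_{HS}^2\le2d$. Thus $J\tilde R^{-1}=J_0+J_1$, where

$$\|J_0\|_{HS}\le\sqrt d\,(\sqrt2+C\ell^{-3/2}),\qquad\operatorname{rank}J_1\le k:=(2n+1)m.$$

The $k$ largest singular values of $J\tilde R^{-1}$ are at most $C/\kappa^2$. If $k<d$, the others are bounded in order by those of $J_0$. By the inequality of arithmetic and geometric means, their product is at most

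$$\big(\|J_0\|_{HS}^2/(d-k)\big)^{(d-k)/2}\le e^{k/2}(\sqrt2+C\ell^{-3/2})^d.$$

Finally, $GG^T\le M_B^2/\kappa^2$ bounds $\det\tilde R$, and we obtain

$$|\det J|\le\hbar^{-Cm}e^{CN/\ell}(2/\kappa)^{d/2}\prod_B|\det(M_B-i\kappa)|^{1/2}.\tag{15}$$

Each amplitude in Eq. (7) has modulus at most $(1+C\hbar^{1/4})(\det b_j)^{1/2}$. When Eqs. (11), (14) and (15) are inserted, the factors $(2\pi\hbar)^{-d/2}$, $(\pi\hbar\kappa)^{d/2}$ and $(2/\kappa)^{d/2}$ cancel exactly. Moreover $m\le1+N/\ell^2$, so $\hbar^{-Cm}\le\hbar^{-C}e^{CN/\ell}$. This proves the bound on $|W|$. The bound $\mathcal D\le e^{Ct}$ follows from $\|M\|\le C$.

For the second moment, take $B=\{j_1,\dots,j_2\}$ and variations $\xi_j$ of $q_j$, with $\xi_{j_1-1}=0$. Consider two linear maps of $(\xi_{j_1},\dots,\xi_{j_2+1})$:

- The map to $\big(b_{j_1}\xi_{j_1},((M-i\kappa)\xi)_B\big)$ is triangular, with determinant $\pm\prod_{j=j_1}^{j_2+1}\det b_j$.
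- The map to $\big(\xi_{j_2+1},((M-i\kappa)\xi)_B\big)$ has determinant $\pm\det(M_B-i\kappa)$.

In the last block, $\xi_{N+1}$ stands for the variation of $p_f$, entering with $b_{N+1}=I$. Since $b_{j_1}\xi_{j_1}$ is the initial variation of momentum, the ratio of the second determinant to the first is an $n\times n$ minor of a stability matrix. That matrix is the linearized flow with the extra step $dp\mapsto dp-i\kappa\,dq$ at each kick. In particular, $\mathcal D^2=|\det D|$ for a single block with $\kappa=0$ and $\eta=0$.

Suppose $|\eta_B|\le A\ell\delta$. Cut the block into pieces of a large fixed length. On each piece this stability matrix differs from that of $\Phi^t$ by $o(1)$. The block therefore contributes at most $C_\epsilon e^{(h+\epsilon/2)|B|\tau}$ to $\mathcal D^2$. Otherwise it contributes at most $e^{C\ell^2}$, which is outweighed by Eq. (10) for large $A$. These bounds depend only on $\eta_B$, so independence of the blocks completes (c).

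To prove (a), insert a Gaussian damping factor and write

$$\langle\Psi|(e^{-\epsilon q^2}F^\flat)^N|q_0\rangle=\int\frac{dp_f\,\langle\Psi|p_f\rangle}{(2\pi\hbar)^{n/2}}\int\frac{d\mathbf q}{(2\pi i\hbar)^{d/2}}\,e^{-\epsilon\mathbf q^2+iS^\flat/\hbar}\prod_ja^\flat.$$

The inner integrand is entire and has Gaussian decay in the strip. The function $\zeta$ is smooth and bounded, with bounded derivative. Stokes' theorem, applied to the homotopy $\mathbf q+\vartheta\zeta(\mathbf q)$ with $0\le\vartheta\le1$, replaces $\mathbf q$ by $\mathbf q+\zeta$ and introduces $\det J$. Changing variables to $(p_0,\eta)$ gives Eq. (8) with the extra factor $e^{-\epsilon(\mathbf q+\zeta)^2}$.

For fixed $\hbar$ and $t$ the weight is bounded, and

$$\Big|p_f-p_0+\sum_j\eta_j\Big|\le t\sup|\nabla V|.\tag{16}$$

Hence Eq. (8) converges absolutely, and dominated convergence applies as $\epsilon\to0$. The left side converges in $L^2$. Thus $I_t\Psi=\langle\Psi|(F^\flat)^N|\,\cdot\,\rangle$ exactly, and Eq. (3) gives (a). In particular, $I_t$ extends to all of $L^2$.

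In (d) there is one block, $P=1$, $M$ is invertible, and $c:=c_B\sim1/\kappa$. Then $\zeta=O(\hbar^{1/2})$, so the cubic remainder is $o(\hbar)$. The real part of the quadratic expression in Eq. (13) is $\frac12\eta\cdot M^{-1}(R^{-2}-1)\eta=o(\hbar)$. Also $Z_B\sim(\pi\hbar\kappa)^{d/2}$ and

$$J=\sqrt c\,|M|^{1/2}(1+i\operatorname{sgn}M)+o(\sqrt c).$$

Substitution in Eq. (7) gives (d), with the Maslov index in its usual form as the number of negative eigenvalues of $M$. ∎

We now ask when the kicks are needed. A sum over trajectories should describe the route of a wave as well as its endpoints, so we test it with apertures. Let $0\le\chi_j\le1$ be smooth functions with uniformly bounded derivatives, supported in a fixed ball. The transmission operator is

$$\mathcal T=\chi_NU(\tau)\chi_{N-1}\cdots U(\tau)\chi_0.$$

Fix a margin $r_0>0$. A trajectory *passes* if $q_j$ lies within $r_0$ of the support of $\chi_j$ for every $j$. Let $\lambda>0$ be such that $\|d\Phi^{t'}\|\le Ce^{\lambda t'}$ along every unkicked segment, of any duration $t'$, that runs from one aperture time to another and passes the apertures it meets.

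**Theorem 2.** *We have $\|\mathcal T\|=O(\hbar^\infty)$ in each of the following cases.*

*(a) The time $t$ is at most a fixed multiple of $\ell$, and no trajectory with kicks $|\eta_j|\le\hbar^{2/3}\ell^2$ passes.*

*(b) The time satisfies $\lambda t\le\frac43\ell-5\log\ell$, and no unkicked trajectory passes.*

*Proof.* It suffices to test $\mathcal T$ against normalized final states $\Psi$ supported in the ball. These satisfy $|\langle\Psi|p\rangle|\le C\hbar^{-n/2}$. We may cut $\Psi$ off smoothly at a large fixed momentum. This costs $O(\hbar^K)$, by integration by parts in the kernel of $\chi_NF\chi_{N-1}$.

Replace $U(\tau)$ by $F^\flat$, and $\chi_j$ by $\chi_j^\flat$ for $j\ge1$, at a cost $O(\ell\hbar^K)$. The preceding proof gives Eq. (8) with the additional factor $\chi_0(q_0)\prod_{j\ge1}\chi_j^\flat(q_j+\zeta_j)$. Since $N=O(\ell)$, this factor and $W$ are bounded by powers of $1/\hbar$. By Eq. (16), the contributing $p_0$ occupy a volume $O(\ell^n)$ for each $\eta$.

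The additional factor is $O(\hbar^\infty)$ on trajectories that do not pass. Those that pass have $|\eta|>\ell\delta$. By Eq. (10) with $d_B=O(\ell)$, this has probability $O(\hbar^\infty)$. Since $K$ is arbitrary, (a) follows.

For (b), suppose that a trajectory with kicks at most $\gamma=\hbar^{2/3}\ell^2$ passes with margin $r_0/2$. Let $z_j$ be its phase point after the $j$th kick, and put $j_0=\lfloor N/2\rfloor$. For $i>j_0$ and $0\le\vartheta\le1$, let $z^{i,\vartheta}$ receive all kicks before the $i$th, a fraction $\vartheta$ of the $i$th, and none afterwards. We claim that

$$|z_j^{i,\vartheta}-z_j|\le C_1\gamma e^{\lambda(j-j_0)\tau}=O(\ell^{-1/2}),\qquad j\ge i.$$

If this holds up to $j-1$, all these trajectories have passed the apertures so far. Hence $|\partial_\vartheta z_j^{i,\vartheta}|\le C\gamma e^{\lambda(j-i)\tau}$, with $C$ independent of $C_1$. Since $z^{i,1}=z^{i+1,0}$, summing over $i$ proves the claim at $j$.

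The same argument works backwards in time. The unkicked trajectory through $z_{j_0}$ therefore passes, contrary to hypothesis. Now apply (a) with margin $r_0/2$. ∎

Neither $2/3$ nor $4/3$ can be improved. The mechanism is a cubic phase acting between two periods of exponential stretching, as in the open-system example of Ref. [12]. We realize it in an autonomous system, where it produces a classically forbidden transition.

**Theorem 3.** *There are $V\in C_b^\infty(\mathbb R^2)$ and constants $\tau_0,r_0,c_0>0$ with the following property. For every small $\hbar$ there are apertures as above, with $\lambda=1$ and $t\le\frac43\ell$, such that $\|\mathcal T\|\ge c_0$ although no trajectory with kicks at most $c_0\hbar^{2/3}$ passes.*

*Proof.* On $|x|\le1$, $|y|\le5$ take

$$V=V_0(y)+\tfrac12k(y)x^2+\tfrac13g(y)x^3,\tag{17}$$

with any $C_b^\infty$ extension outside. The three functions are chosen as follows.

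- $V_0$ is even and negative on $|y|<4$. It equals $-1/2$ on $|y|\le2$ and $-\mu^2(|y|-4)^2/2$ on $3\le|y|\le5$, with $\mu=2/3$.
- $k=-f''/f$, where $f$ is smooth, even, positive, and equal to $e^{-|y|}$ for $|y|\ge1$.
- $g\ge0$ is supported in $(-1,1)$, and $g(0)>0$.

The two maxima $(0,\pm4)$ are joined by an orbit $q_*(t)=(0,y_*(t))$, with $y_*(t)=t$ for $|t|\le2$. Fix $t_1$ such that $|y_*|\ge7/2$ for $|t|\ge t_1$.

Choose small constants $w$, then $\tau_0$, then $\sigma$. Let time run from $-T$ to $T$, where $e^T=\sigma\hbar^{-2/3}$, so that $2T\le\frac43\ell$. Each aperture is centred at the current point $q_*$. It equals $1$ within distance $w/2$ and vanishes beyond distance $w$. Multiply the first and last apertures by a cutoff in $x$ equal to $1$ on $[\sigma/3,2\sigma]$ and supported in $[\sigma/4,3\sigma]$. Set $r_0=\sigma/8$.

For small $\tau_0$, a passing segment stays within $2w$ of $q_*(t)$ at all times. For $|t|\ge t_1$ the Hessian of $V$ there is $\mathrm{diag}(-1,-\mu^2)$, so we may take $\lambda=1$.

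Suppose that a trajectory with kicks at most $\gamma\le\hbar^{2/3}$ passes. Its velocity is bounded, since its position and acceleration are bounded and the kicks in a unit time total $o(1)$. Choose $t_0$ with $y(t_0)=0$, so that $|t_0|\le2w$, and consider the Wronskian

$$\Omega(t)=f(t-t_0)\dot x-f'(t-t_0)x.$$

For $|t|\ge3/2$ we have $\ddot x=x$ between kicks. Hence $x\mp\dot x=o(1)$ at $t=\pm T$. Since $x(\pm T)\ge\sigma/8$, it follows that $x\pm\dot x\ge\sigma/5$ there. Therefore

$$\Omega(T)-\Omega(-T)\ge\tfrac25\hbar^{2/3}.\tag{18}$$

For $t\ge t_1$, the quantity $\dot y+\mu(y-4)$ grows at rate $\mu$ and is bounded at $T$. At $t_1$ it is thus $O(e^{-\mu T}+\gamma)=O(\hbar^{4/9})$, and so is the longitudinal energy $\dot y^2/2+V_0$.

Let $x_*=\max_{|t|\le3/2}|x|\le2w$. Between $-3/2$ and $t_1$ the longitudinal energy changes by at most $Cx_*^2+O(\gamma)$. Consequently

$$|y(t)-(t-t_0)|\le Cx_*^2+O(\hbar^{4/9}),\qquad|t|\le3/2.$$

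The jumps of $\Omega$ total $O(\gamma)$, because $f$ decays exponentially. Between kicks,

$$\dot\Omega=f(t-t_0)\big[(k(t-t_0)-k(y))x-g(y)x^2\big],$$

which vanishes for $|t|\ge3/2$.

Up to the kicks, $x$ solves the linear equation $\ddot x=-(k+gx)x$ with a bounded coefficient. Its $L^2$ norm on a fixed interval where $g(y)$ is bounded below therefore controls $x_*$, up to $O(\gamma)$. Thus

$$\Omega(T)-\Omega(-T)\le-cx_*^2+Cx_*^3+O(\hbar^{4/9})x_*+O(\gamma),$$

where $c,C>0$ depend only on $V$. For small $w$ the right side is at most $O(\hbar^{8/9}+\gamma)$. This contradicts Eq. (18) when $\gamma\le c_0\hbar^{2/3}$ with $c_0$ small.

It remains to show that a wave is transmitted. Let $U_2(t)$ be the evolution from time $0$ with $V$ replaced by its quadratic Taylor polynomial about $q_*(t)$. At time $0$ put $x=f(0)\hbar^{1/3}X$ and $D_X=-i\partial_X$. Then

$$U_2(t)^\dagger x\,U_2(t)=\hbar^{1/3}f(t)X+\hbar^{2/3}\tilde f(t)D_X,\tag{19}$$

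where $\tilde f(t)=f(t)\int_0^tf^{-2}\sim\pm e^{|t|}/2$ as $t\to\pm\infty$.

In the $y$ direction take the coherent state $\phi_0$ centred at $(y,p_y)=(0,1)$. For $|t|\le T$ its width is at most $C\hbar^{1/2}e^{\mu|t|}=O(\hbar^{1/18})$. Choose normalized $\phi_\pm(X)$ whose Fourier transforms are smooth, nonnegative and supported in $\pm[1,2]$. Put $\psi_\pm(t)=U_2(t)(\phi_\pm\otimes\phi_0)$.

To localize these states, let $|\alpha|\le1$ and let a cutoff $\theta$ equal $1$ on a fixed neighbourhood of $\alpha\operatorname{supp}\hat\phi_\pm$. Then

$$\theta(\alpha D_X+\epsilon X)\phi_\pm=\phi_\pm+O(\epsilon^\infty).$$

To see this, write $\theta$ as a Fourier integral, use $e^{is(\alpha D_X+\epsilon X)}=e^{is\epsilon X}e^{is\alpha D_X}e^{is^2\alpha\epsilon/2}$, and expand in $\epsilon$. Each correction contains a factor $\theta^{(j)}(\alpha D_X)\phi_\pm=0$.

By Eq. (19), for $\sigma$ small compared with $w$, the states $\psi_\pm(t)$ are $O(\hbar^\infty)$ beyond distance $w/2$ from $q_*(t)$. Their moments are bounded, so this remains true with polynomial weights. The same estimate shows that $\psi_\pm(\pm T)$ are unchanged by the end apertures, up to $O(\hbar^\infty)$. For $t_1\le|t|\le T$, the potential is exactly quadratic near $q_*(t)$. On these intervals both states therefore solve the Schrödinger equation, and pass all intermediate apertures, with error $O(\hbar^\infty)$.

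For $|t|\le t_1$, with $y'=y-y_*(t)$, the Taylor remainder of $V$ is

$$\tfrac13g(t)x^3+O(|y'|^3+|y'|x^2+x^4+y'^4).$$

On this interval $x$ is of order $\hbar^{1/3}$ and $y'$ is of order $\hbar^{1/2}$. Put $\beta(t)=\int_{-\infty}^tgf^3$. By Eq. (19), the state

$$U_2(t)\big(e^{-i\beta(t)X^3/3}\phi_-\otimes\phi_0\big)$$

solves the Schrödinger equation with residual $O(\hbar^{7/6})$. The finitely many apertures in this interval change it by $O(\hbar^\infty)$.

Propagate $\psi_-(-T)$ forwards and $\psi_+(T)$ backwards to $t_1$. With $\beta=\beta(\infty)>0$, Duhamel's formula gives

$$\langle\psi_+(T)|\mathcal T|\psi_-(-T)\rangle=\beta^{-1/3}\iint\hat\phi_+(\xi')\,\mathrm{Ai}\Big(\frac{\xi'-\xi}{\beta^{1/3}}\Big)\hat\phi_-(\xi)\,d\xi\,d\xi'+O(\hbar^{1/6}).$$

The Airy function is positive at positive arguments, so the integral is a positive constant. ∎

Any sum over unkicked trajectories that discards those missing an aperture thus gives zero in this example, whatever its weights. The true transmission is of order one. Kicks of size $o(\hbar^{2/3})$ do not help.

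Finally we extract eigenstates. Let $V$ be any smooth potential tending to infinity, such as that of Ref. [2],

$$H=\tfrac12(p_x^2+p_y^2)+0.05x^2+\big(y-\tfrac12x^2\big)^2.\tag{20}$$

Let $\Psi$ be a normalized superposition of eigenstates with energies below a fixed $E_1$. Compute Eq. (8) with any $C_b^\infty$ potential that agrees with $V$ on $\{V\le E_1+2\}$. Choose a smooth window $\varpi$ supported in $(1,2)$, with integral $1$, and put $\hat\varpi(s)=\int\varpi(t)e^{-ist}dt$.

**Corollary.** *Let $E_0\le E_1$ be an eigenvalue at distance at least $\hbar^\alpha$ from the rest of the spectrum, where $\alpha\ge1$, and let $\Pi_0$ be its spectral projection. Take $\epsilon>0$, $T=\hbar^{1-\alpha-\epsilon}$ and $K>\alpha+\epsilon-1$. Then, for $|E-E_0|\le\hbar^\alpha/2$,*

$$\frac1T\int\varpi(t/T)\,e^{-iEt/\hbar}\,\overline{I_t\Psi}\,dt=\hat\varpi\Big(\frac{T(E-E_0)}{\hbar}\Big)\Pi_0\Psi+O_{L^2}(\hbar^KT).\tag{21}$$

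*Proof.* There are $O(\hbar^{-n})$ eigenfunctions below $E_1$. By Agmon's estimate, they and their gradients are $O(\hbar^\infty)$ in $L^2(\{V\ge E_1+1\})$ [14]. After a cutoff they solve the eigenvalue equation for the modified potential with error $O(\hbar^\infty)$. The two evolutions of $\Psi$ therefore agree to $O(\hbar^\infty)$ for polynomial times.

By Theorem 1(a), $\overline{I_t\Psi}=U(-t)\Psi+O(\hbar^Kt)$. The left side of Eq. (21) is then $\hat\varpi(T(E-\hat H)/\hbar)\Psi+O(\hbar^KT)$. At every other level the argument of $\hat\varpi$ has modulus at least $\hbar^{-\epsilon}/2$, so those levels contribute $O(\hbar^\infty)$. ∎

Since $K$ is arbitrary, every nondegenerate eigenstate whose gap and overlap with $\Psi$ are at least a power of $\hbar$ is recovered to any algebraic accuracy, whether or not it is scarred.

Three limits should be noted. The results are asymptotic and make no numerical claim at the value $\hbar=0.05$ used in Ref. [2]. The bound on the sampling variance grows exponentially when $h>0$, as the prefactor in Eq. (1) does. Optimality is proved over the class of smooth potentials, and particular systems may need smaller kicks or none. Within that class, kicks of size $\hbar^{2/3}$ are necessary, and up to logarithms they suffice to carry a wavepacket beyond the Heisenberg time.

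---

[1] S. Tomsovic and E. J. Heller, Phys. Rev. Lett. **67**, 664 (1991); **70**, 1405 (1993).

[2] D. Provost and P. Brumer, Phys. Rev. Lett. **74**, 250 (1995).

[3] M. F. Herman and E. Kluk, Chem. Phys. **91**, 27 (1984).

[4] D. Robert, arXiv:0908.0847; see also T. Swart and V. Rousse, arXiv:0712.0752.

[5] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002); N. Anantharaman and S. Nonnenmacher, Ann. Inst. Fourier **57**, 2465 (2007).

[6] R. Schubert, arXiv:0705.0134.

[7] R. Taboada, arXiv:2602.22834; J. Moy, arXiv:2610.09046.

[8] D. Fujiwara, Duke Math. J. **47**, 559 (1980). See also F. Nicola, arXiv:1503.05863, Theorem 1.1 with $p=2$ and Secs. 2–4.

[9] L. Kaplan, arXiv:chao-dyn/9809006; P. Bergold and C. Lasser, arXiv:2108.12182.

[10] V. S. Filinov, Nucl. Phys. B **271**, 717 (1986); N. Makri and W. H. Miller, Chem. Phys. Lett. **139**, 10 (1987).

[11] C. H. Mak and D. Chandler, Phys. Rev. A **41**, 5709 (1990); A. Alexandru *et al.*, Phys. Rev. Lett. **117**, 081602 (2016); J. Feldbrugge and N. Turok, arXiv:2207.12798.

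[12] F. Hernández, D. Ranard, and C. J. Riedel, arXiv:2306.13717; arXiv:2512.17623.

[13] Yu. Nesterov and B. T. Polyak, Math. Program. **108**, 177 (2006); K. Mishchenko, SIAM J. Optim. **33**, 1440 (2023).

[14] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).
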